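# Banerjee's spectral sequence from one symmetric power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Banerjee's spectral sequence for a family of spaces with a symmetric semisimplicial filtration, in both its topological and its Galois-equivariant étale form. The spectral sequence is the binomial expansion of the $N$-th symmetric power of a two-term complex. Its abutment is correct because $\Lambda^NV=0$ when $\dim V<N$. The same description gives the product on the dual spectral sequence.

## 1. The theorem

We treat two settings together.

- **Topological.** Spaces are locally compact Hausdorff, *finite* means proper with finite fibres, and the coefficient field is $\mathbf Q=\mathbb Q$.
- **Algebraic.** Spaces are quasi-projective varieties over a field $K$, and $\mathbf Q=\mathbb Q_\ell$ with $\ell\ne\operatorname{char}K$. Sheaves are constructible, points are $\bar K$-points, and cohomology is taken over $\bar K$.

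Suppose that $\{X_m\}_{m\ge0}$ admits a symmetric semisimplicial filtration by $M$ with filter gap $e$ [B, Definition 2.10]. Fix $n$ and put
$$X=X_n,\qquad N=\lfloor n/e\rfloor,\qquad T_p=M^p\times X_{n-ep},$$
with $T_p=\emptyset$ for $p>N$. The group $S_p$ acts on $T_p$ by permuting the factors $M$. There are finite face maps $f_0,\dots,f_p\colon T_{p+1}\to T_p$. The map $f_i$ removes $z_i$ from $(z_0,\dots,z_p;y)$ and absorbs it into the last coordinate.

For a point $x\in X$, let
$$F_x=\{z\in M: f_0(z;y)=x\text{ for some }y\in X_{n-e}\}.$$
We use only the following two parts of the definition.

**(A)** All composites of face maps $T_p\to X$ equal one map $\pi_p$, and $\pi_p$ is $S_p$-invariant.

**(B)** If $z_0,\dots,z_{p-1}\in F_x$ are distinct, there is exactly one $y$ with $\pi_p(z_0,\dots,z_{p-1};y)=x$.

Property (A) follows by induction on $p$ from the semisimplicial and symmetric axioms. Property (B) is the equalizer axiom, which we need only for distinct points. The space of indecomposables is the open set
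$$U=X\setminus\pi_1(T_1)=\{x:F_x=\emptyset\}.$$

**Theorem 1** (Banerjee [B, Theorem 1]). *There is a spectral sequence*
$$E_1^{p,q}=\bigoplus_{l+m=q}\ \bigoplus_{a+b=p}\Big(\mathrm{Sym}^aH_c^{\rm odd}(M)\otimes\Lambda^bH_c^{\rm even}(M)\Big)^{(l)}\otimes H_c^m(X_{n-ep})\ \Longrightarrow\ H_c^{p+q}(U),$$
*where $(l)$ denotes the part of degree $l$. The term $E_1^{p,q}$ is the sign-isotypic part $H^q_c(T_p)^{\rm sgn}$, and $d_1=\sum_{i=0}^p(-1)^if_i^*$. In the algebraic setting this is a spectral sequence of $\mathrm{Gal}(\bar K/K)$-representations.*

The sum defining $d_1$ runs over all $p+1$ face maps; the upper limit $p-1$ in [B] is a misprint.

As in the proof in [B], $H_c^*$ is sheaf cohomology, which agrees with singular cohomology on locally contractible spaces. For general spaces this reading is necessary. Let $M\subset S^2$ be the Warsaw circle, acting on $X_m=\mathrm{Sym}^mS^2$ by adding a point, and take $n=1$. Singular cohomology would give $\dim H_c^2(U)\le1$, although $U=S^2\setminus M$ has two components.

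## 2. Earlier proofs and what is new

Banerjee forms a complex of sheaves from the face maps. Her key step is that this complex is a resolution [B, Lemma 2.11], and she proves this in two ways.

1. The first uses the homology of crossed simplicial groups, due to Fiedorowicz and Loday, and Deligne's cohomological descent.
2. The second finds a basis of each stalk, computes the differentials in these bases, and invokes the exactness of the Koszul complex. This is the simplest earlier proof that I know.

Das and Howe [DH, §4.4] recover the theorem from descent and rank filtrations for partially ordered spaces and schemes. Randal-Williams [RW] gives a space-level version for configuration spaces. The alternating complex of a finite map goes back to Goryunov and Mond [GM], and Cisneros-Molina and Mond [CM] reprove the associated spectral sequence for triangulable maps.

The earlier proofs of Theorem 1 have two halves. The first constructs a simplicial resolution and proves it exact. The second computes $E_1$, using the Künneth formula and the formula for invariants in a tensor power.

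**The new point is that the tools of the second half also do the work of the first.** We start from the single map $\pi_1$ and take one symmetric power of $[\mathbf Q\to\pi_{1*}\mathbf Q]$. This has three consequences.

- Exactness becomes the inequality $|F_x|-1<N$. We use no descent theorem, contractibility statement, Koszul exactness or contracting homotopy, and we choose no bases.
- There is no need to check that $\sum(-1)^if_i^*$ preserves the sign parts or squares to zero. This differential arises from the Leibniz rule.
- The dual spectral sequence acquires a product from the inclusion $S_N\times S_N\subset S_{2N}$. Multiplicativity is asserted in [B, Theorem 2], but the proof there constructs no product. We supply one in §5, which is not needed for Theorem 1.

The complex we obtain is isomorphic to Banerjee's, so the simplification lies in how it is constructed and shown to be exact. The algebra behind it is classical. For the relation between symmetric powers of complexes and Koszul complexes, see [I, Chapter I, §4.3] and [L, Appendix A]. The vanishing of high symmetric powers of an odd object is the idea behind Kimura's finite-dimensionality [K]. Step 3 below uses the vanishing of alternating functions on diagonals, as do [GM] and [B]. No result of these papers is assumed.

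## 3. Tools

We use four textbook facts. For the topological setting see [Iv]; for the algebraic setting see [M, Chapters II and VI] and [D, §1.1].

**(S1)** Stalks commute with tensor products. Exactness, and equality of maps of sheaves, can be tested on stalks.

**(S2)** For a finite map $g\colon T\to X$, the stalk $(g_*\mathbf Q)_x$ is the space of functions $g^{-1}(x)\to\mathbf Q$, and $H_c^*(X,g_*\mathbf Q)=H_c^*(T)$. Both identifications are natural in $T$. For an open inclusion $j\colon U\to X$, we have $H_c^*(X,j_!\mathbf Q)=H_c^*(U)$.

**(S3)** A finite resolution $G\to L^\bullet$ of a sheaf gives a spectral sequence $E_1^{p,q}=H_c^q(X,L^p)\Rightarrow H_c^{p+q}(X,G)$, with $d_1$ induced by the differential of $L$.

**(S4)** (Künneth.) Cohomology commutes with tensor products of complexes of vector spaces, and $H_c^*(Y\times Y')=H_c^*(Y)\otimes H_c^*(Y')$. These isomorphisms respect permutations of the factors, with the sign rule $v\otimes w\mapsto(-1)^{|v||w|}w\otimes v$.

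In the algebraic setting, the statements about $H_c^*$ are Galois-equivariant when the spaces, sheaves and maps are defined over $K$.

Since $\mathbf Q$ has characteristic zero, the invariants and the sign part of an $S_m$-action are images of idempotents. Taking them therefore commutes with stalks and with cohomology. We regard $\mathrm{Sym}^m$ and $\Lambda^m$ as the symmetric and the alternating tensors, in the ordinary ungraded sense.

**Lemma** (binomial formula). *Let $V$ be a graded vector space or a graded sheaf, and let $S_m$ act on $V^{\otimes m}$ with the sign rule. Then*
$$(V^{\otimes m})^{S_m}\cong\bigoplus_{a+b=m}\Lambda^aV^{\rm odd}\otimes\mathrm{Sym}^bV^{\rm even},\qquad (V^{\otimes m})^{\rm sgn}\cong\bigoplus_{a+b=m}\mathrm{Sym}^aV^{\rm odd}\otimes\Lambda^bV^{\rm even}.$$

*Proof.* Expand $(V^{\rm odd}\oplus V^{\rm even})^{\otimes m}$. The group $S_m$ transitively permutes the summands with $a$ odd factors. The stabilizer of $(V^{\rm odd})^{\otimes a}\otimes(V^{\rm even})^{\otimes b}$ is $S_a\times S_b$. Projection to this summand therefore identifies the $S_m$-invariants in the sum of its translates with its own $S_a\times S_b$-invariants, and likewise for sign parts. The sign rule twists the action of $S_a$ by the sign character and leaves that of $S_b$ unchanged. ∎

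## 4. Proof of Theorem 1

By (B) with $p=1$, we may identify $\pi_1^{-1}(x)$ with $F_x$. By (B) with $p=N+1$, we have $|F_x|\le N$, because $T_{N+1}$ is empty.

Let $A=\pi_{1*}\mathbf Q$, so that $A_x=\mathbf Q^{F_x}$. Define complexes of sheaves on $X$ by
$$C=\big[\,\mathbf Q\xrightarrow{\,1\mapsto1\,}A\,\big]\quad\text{in degrees }0,1,\qquad\qquad L=(C^{\otimes N})^{S_N}.$$

**Step 1: $L$ resolves $j_!\mathbf Q$.** On $U$ we have $A=0$, so $L|_U=\mathbf Q$. This gives a map $j_!\mathbf Q\to L$ that is an isomorphism over $U$.

If $x\notin U$, then $F_x$ is nonempty. So $H^*(C_x)$ is the space $\mathbf Q^{F_x}/\mathbf Q$, placed in degree $1$, and its dimension is $|F_x|-1<N$. By Künneth and the Lemma,
$$H^*(L_x)=\big(H^*(C_x)^{\otimes N}\big)^{S_N}=\Lambda^N\big(\mathbf Q^{F_x}/\mathbf Q\big)=0 .$$
Hence $j_!\mathbf Q\to L$ is a resolution.

**Step 2: expand $L$.** The Lemma, applied to $C$, gives $L^p=\Lambda^pA$. Explicitly, $(C^{\otimes N})^p$ is a sum of $\binom Np$ copies of $A^{\otimes p}$. An invariant tensor has the same component $\omega\in\Lambda^pA$ in each copy, because moving a factor of degree $0$ introduces no sign. The Leibniz rule now reads
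$$d\omega=\sum_{i=0}^p(-1)^i\delta_i\omega,$$
where $\delta_i\colon A^{\otimes p}\to A^{\otimes(p+1)}$ inserts $1$ after the first $i$ factors.

**Step 3: compare with $T_p$.** For $0\le i<p$, choose a composite of face maps $v_i\colon T_p\to T_1$ that keeps the coordinate $z_i$. By (A) it is a map over $X$, so we can define
$$\rho\colon A^{\otimes p}\to\pi_{p*}\mathbf Q,\qquad a_0\otimes\dots\otimes a_{p-1}\mapsto\prod_i v_i^*a_i .$$
On the stalk at $x$, this is pullback of functions along
$$r\colon\pi_p^{-1}(x)\to F_x^{\,p},\qquad(z;y)\mapsto z .$$
In particular, $\rho$ commutes with permutations, and $\rho\,\delta_i=f_i^*\rho$.

By (B), the map $r$ is bijective over the tuples with distinct entries. Every other point of its source or target is fixed by a transposition, so all alternating functions vanish there. Thus $\rho$ restricts to an isomorphism
$$L^p\cong(\pi_{p*}\mathbf Q)^{\rm sgn},\qquad\text{under which}\quad d=\sum_{i=0}^p(-1)^if_i^*.\tag{1}$$

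**Step 4: take cohomology.** By Step 1, (S2) and (S3), there is a spectral sequence converging to $H_c^*(U)$ with $E_1^{p,*}=H_c^*(X,L^p)$. By (1), (S2) and Künneth, its first differential is $\sum(-1)^if_i^*$, and
$$E_1^{p,*}=H_c^*(T_p)^{\rm sgn}=\big(H_c^*(M)^{\otimes p}\big)^{\rm sgn}\otimes H_c^*(X_{n-ep}).$$
The Lemma, applied to $H_c^*(M)$, gives the stated form of $E_1$. In the algebraic setting all the sheaves and sheaf maps above are defined over $K$, so the spectral sequence is Galois-equivariant. ∎

## 5. The dual spectral sequence and its product

Suppose now that $M$ and the $X_m$ are closed oriented manifolds, or smooth projective varieties, each of pure dimension. Let $c_p=\dim X-\dim T_p$ for manifolds, and let $c_p$ be twice this difference for varieties. Let $\chi$ be the sign character, unless $M$ is a manifold of odd dimension, in which case let $\chi$ be trivial. A subscript $\chi$ denotes the $\chi$-isotypic part, viewed as a quotient. For manifolds, Tate twists are to be ignored.

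**Theorem 2** (cf. [B, Theorem 2]). *There is a spectral sequence of algebras*
$$E_1^{-p,q}=H^{q-c_p}(T_p)_\chi\,(-c_p/2)\ \Longrightarrow\ H^{q-p}(U),\qquad d_1=\sum_{i=0}^{p-1}(-1)^if_{i*},$$
*whose abutment carries the cup product. In the algebraic setting it is Galois-equivariant.*

When $\chi={\rm sgn}$, Künneth and the Lemma turn this into the $E_1$-term stated in [B].

*Proof.* Filter $R\mathrm{Hom}(L,\mathbf Q_X)$ by the complexes $R\mathrm{Hom}(L/L^{>a},\mathbf Q_X)$. By Step 1, restriction to $U$ is a quasi-isomorphism $R\mathrm{Hom}(L,\mathbf Q_X)\to R\Gamma(U,\mathbf Q)$. We obtain
$$E_1^{-p,q}=\mathrm{Ext}^q(L^p,\mathbf Q_X)\Longrightarrow H^{q-p}(U).$$
Poincaré–Verdier duality gives
$$\mathrm{Ext}^q(\pi_{p*}\mathbf Q,\mathbf Q_X)=H^q(T_p,\pi_p^!\mathbf Q)=H^{q-c_p}(T_p)(-c_p/2),$$
and it turns $f_i^*$ into the Gysin map $f_{i*}$. The last identification uses the orientation of $T_p$. The group $S_p$ preserves this orientation unless $M$ is a manifold of odd dimension, in which case it acts by the sign. Together with (1), this gives $E_1$ and $d_1$.

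For the product, repeat Step 2 with $2N$ in place of $N$. Since $\Lambda^pA=0$ for $p>N$, the result is the same complex $L$. We therefore have a chain map
$$\Delta\colon L=(C^{\otimes2N})^{S_{2N}}\ \subset\ (C^{\otimes2N})^{S_N\times S_N}=L\otimes L .$$
Its components are the inclusions $\Lambda^{a+b}A\subset\Lambda^aA\otimes\Lambda^bA$. So it is coassociative and graded cocommutative, with counit $L\to L^0=\mathbf Q$.

Because $\Delta$ preserves degree, it induces compatible maps $L/L^{>a+b}\to L/L^{>a}\otimes L/L^{>b}$. Hence $\alpha\cdot\beta=(\alpha\otimes\beta)\circ\Delta$ is a filtered product on $R\mathrm{Hom}(L,\mathbf Q_X)$, and the spectral sequence is multiplicative. Over $U$, the map $\Delta$ is the identification $\mathbf Q=\mathbf Q\otimes\mathbf Q$, so the product on the abutment is the cup product. In the algebraic setting all these constructions commute with the Galois action. ∎

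**Remark.** The statement in [B] uses the sign character in all dimensions, but the change for odd-dimensional $M$ is necessary. Let $X_m=\mathbb{RP}^{2m+1}$ be the projective space of pairs of real binary forms of degree $m$. Let $M=\mathbb{RP}^1$ act by multiplication by linear forms. Then (A) and (B) hold with $e=1$, and $c_p=p$.

Since $H^0(T_p)^{\rm sgn}=0$ for $p\ge2$, the sign character would give $\dim H^0(U)\le2$. But for $n=2$, the points $[s^2+t^2:0]$ and $[s^2-t^2:\pm2st]$ of $U$ define self-maps of $\mathbb{RP}^1$ of degrees $0$ and $\pm2$. So $U$ has at least three components.

## References

[B] O. Banerjee, *Filtration of cohomology via symmetric semisimplicial spaces*, arXiv:1909.00458.

[CM] J. L. Cisneros-Molina and D. Mond, *Multiple points of a simplicial map and image-computing spectral sequences*, arXiv:1911.11095.

[D] P. Deligne, *La conjecture de Weil. II*, Publ. Math. IHÉS 52 (1980), 137–252.

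[DH] R. Das and S. Howe, *Cohomological and motivic inclusion-exclusion*, arXiv:2204.04165.

[GM] V. Goryunov and D. Mond, *Vanishing cohomology of singularities of mappings*, Compositio Math. 89 (1993), 45–80.

[I] L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Math. 239, Springer, 1971.

[Iv] B. Iversen, *Cohomology of Sheaves*, Springer, 1986.

[K] S.-I. Kimura, *Chow groups are finite dimensional, in some sense*, Math. Ann. 331 (2005), 173–201.

[L] S. Lysenko, *Global geometrised Rankin–Selberg method for GL(n)*, arXiv:math/0108208.

[M] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.

[RW] O. Randal-Williams, *Configuration spaces as commutative monoids*, with an appendix with Q. P. Ho, arXiv:2306.02345; see also the corrigendum with S. A. Moore.
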